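\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\br}{{\mathbb{R}}}
\newcommand{\bz}{{\mathbb{Z}}}
\newcommand{\bn}{{\mathbb{N}}}
\newcommand{\bc}{{\mathbb{C}}}
\newcommand{\cd}{{\mathcal D}}
\newcommand{\cj}{{\mathcal J}}
\newcommand{\cl}{{\mathcal L}}
\renewcommand{\l}{\lambda}
\renewcommand{\th}{\theta}
\newcommand{\vt}{\vartheta}
\newcommand{\vp}{\varphi}
\newcommand{\ve}{\varepsilon}

\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title[Endpoint Lieb--Thirring bounds]{Cwikel--Lieb--Rozenblum and critical
Lieb--Thirring bounds for complex Jacobi matrices and Schr\"odinger operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

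\begin{abstract}
We prove angular Lieb--Thirring bounds for all classical exponents, including
the Cwikel--Lieb--Rozenblum and the critical one-dimensional cases, for complex
Jacobi matrices and Schr\"odinger operators whose spectral edge is not interior
to the numerical range. This covers all dissipative operators. Without such a
condition the critical bound is false for Jacobi matrices with $2\times2$ blocks.
\end{abstract}

\maketitle

\section*{Introduction}

Frank--Laptev--Lieb--Seiringer \cite{flls} estimated the sum of $|\l|^p$ over the
eigenvalues of $-\Delta+V$ in $L^2(\br^\nu)$, with $V$ complex, that lie outside
an angle around $[0,\infty)$. Golinskii--Kupin \cite{gk} proved such ``angular''
bounds for complex Jacobi matrices. Both papers use majorization of real parts
and convexity, and so both need $p\ge1$. For real potentials the bounds hold
whenever
\begin{equation}\label{range}
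p\ge1/2\quad(\nu=1),\qquad p>0\quad(\nu=2),\qquad p\ge0\quad(\nu\ge3),
\end{equation}
and it is conjectured in \cite{flls} that the complex case has the same range.
The two endpoints matter most. They are the Cwikel--Lieb--Rozenblum (CLR) bound,
$p=0$, and the critical bound, $p=1/2$, $\nu=1$, which for real Jacobi matrices
is due to Hundertmark--Simon \cite{hs}.

Bruneau--Ouhabaz \cite{bo} showed that the comparison with the real part breaks
down for $p<1$. B\"ogli--Petpradittha \cite{bp2} showed that a natural abstract
extension of the CLR estimate is false, and left the Schr\"odinger case as an
open problem. For trace class perturbations of the free Jacobi matrix, complex
analysis \cite{bgk,hk} gives exponents arbitrarily close to $1/2$, but not $1/2$
itself.

We prove the angular bounds in the whole range \eqref{range} under one condition
on the numerical range $W(A)=\{(Au,u):\|u\|=1\}$. We also show that, for block
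matrices, the critical bound fails when this condition is dropped.

A complex symmetric Jacobi matrix acts in $\ell^2(\bz^\nu)$ by
\[
(Hu)(n)=\sum_{|n-m|=1}a_{(nm)}u(m)+b(n)u(n),\qquad a_{(nm)}=a_{(mn)},\ b(n)\in\bc .
\]
For $\nu=1$ we also allow matrices $J$ in $\ell^2(\bn)$, with diagonal $b_k$ and
off-diagonal $a_k$. The free matrix $H_0$ has $a\equiv1$, $b\equiv0$. Put
\[
q=p+\nu/2,\qquad [H]_q=\sum_n|b(n)|^q+\sum_{(nm)}|a_{(nm)}-1|^q .
\]
For complex $V\in L^q(\br^\nu)$, the operator $-\Delta+V$ is defined by its closed
sectorial form on $H^1(\br^\nu)$. Sums over $\l$ run over eigenvalues, repeated
according to algebraic multiplicity.

\begin{theorem}\label{t1}
Let $p$ satisfy \eqref{range} and let $0<\th\le\pi$. Put $c(\th)=\th^{-q}$ if
$q>1$, and $c(\th)=\th^{-1}\log(4\pi/\th)$ if $q=1$.

{\rm(a)} If $[H]_q<\infty$ and $2\nu$ is not an interior point of $W(H)$, then
\[
\sum_{|\arg(2\nu-\l)|\ge\th}|\l-2\nu|^p\le C_{p,\nu}\,c(\th)\,[H]_q .
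\]
The corresponding statement holds at $-2\nu$.

{\rm(b)} If $V\in L^q(\br^\nu)$ and $0$ is not an interior point of
$W(-\Delta+V)$, then
\[
\sum_{|\arg\l|\ge\th}|\l|^p\le C_{p,\nu}\,c(\th)\int_{\br^\nu}|V|^q\,dx .
\]
\end{theorem}

The edge itself is excluded from these sums. The hypothesis holds for every
dissipative operator, that is, when $\im H\ge0$ or $\im V\ge0$, with no
restriction on the real part. Thus, for $\nu\ge3$ and $\im V\ge0$, the number of
eigenvalues in the left half-plane is at most $C_\nu\int|V|^{\nu/2}$.
Theorems \ref{t3} and \ref{t4} give versions with the constants of the
self-adjoint case. Theorem \ref{t5} treats all discrete eigenvalues at once,
with optimal weights.

Theorem \ref{t1}(a) extends, with the same proof, to block Jacobi matrices
\begin{equation}\label{block}
(\cj u)_k=a_{k-1}^Tu_{k-1}+b_ku_k+a_ku_{k+1},\qquad u\in\ell^2(\bz;\bc^2),
\end{equation}
where $a_k$ and $b_k=b_k^T$ are complex $2\times2$ matrices. For $p\ge1$ the
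argument of \cite{gk} applies to every such $\cj$. At $p=1/2$ the bound itself
fails, even for real eigenvalues.

\begin{theorem}\label{t2}
For every $M>0$ there is a matrix \eqref{block}, with $a_k=I$ and $b_k=0$ for all
but finitely many $k$, such that
\[
\sum_{\l\in(2,\infty)}(\l-2)^{1/2}>M\sum_{k\in\bz}\big(\|b_k\|+\|a_k-I\|\big).
\]
\end{theorem}

The proof of Theorem \ref{t1} is short. Instead of the real parts of the
eigenvalues we majorize their arguments. The matrix fact behind this goes back to
Horn--Steinberg \cite{hst} and Furtado--Johnson \cite{fj}; see also \cite{wckq}.
It shows that the half-plane comparison of \cite{flls,gk}, which can fail for
$p<1$ at a fixed slope, holds for all $p\ge0$ after averaging over the slope.

For Theorem \ref{t2} we prescribe a characteristic function that is flat at the
edge, an idea going back to Pavlov \cite{pa}. Our function violates the Blaschke
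condition by an arbitrarily large amount. It is realized with the help of two
imaginary Coulomb tails of \emph{fixed} strength.

The matrix structure is essential in this construction. Nothing is proved here
about scalar operators that violate the condition of Theorem \ref{t1}. In
particular, we do not decide whether the critical bound holds for all of them.

Section \ref{s1} contains the abstract lemmas and the one-dimensional bounds.
Section \ref{s2} treats all dimensions and proves Theorem \ref{t1}.
Section \ref{s3}, which is independent of the first two, proves Theorem \ref{t2}.

\section{Angular bounds for one-dimensional Jacobi matrices}\label{s1}

We write $x_\pm=\max\{\pm x,0\}$, and $x_-^0$ stands for the indicator of $x<0$.
For a Hermitian matrix $B$, let $n_\pm(B)$ be the numbers of its positive and
negative eigenvalues. We start with the known matrix fact, in the form we need.

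\begin{lemma}\label{l1}
Let $B$ be an invertible matrix with $\im B\ge0$ and eigenvalues $\mu_j$, where
$\arg\mu_j\in[0,\pi]$. Then $\im(e^{-it}B)$ is invertible for all but finitely
many $t\in(0,\pi)$, and
\begin{equation}\label{e1}
\sum_j\arg\mu_j=\int_0^\pi n_+\big(\im(e^{-it}B)\big)\,dt .
\end{equation}
\end{lemma}

\begin{proof}
The polynomial $\det(\re B+x\im B)$ does not vanish at $x=i$. This gives the
first claim.

Let $\im B>0$. Diagonalizing the forms $\re B$ and $\im B$ simultaneously, we get
$B=X^*\operatorname{diag}(e^{it_j})X$ with $X$ invertible and $0<t_j<\pi$. By the
law of inertia, the right side of \eqref{e1} equals $\sum t_j$. Taking
determinants gives $\sum\arg\mu_j-\sum t_j\in2\pi\bz$. Join $X$ to $I$ by a path
of invertible matrices. Along it the eigenvalues stay in the open upper
half-plane, so this difference is continuous, and hence it is zero.

In general, apply this to $B+i\ve$ and let $\ve\downarrow0$. The left side
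converges because $\mu_j\ne0$. The right side converges by the first claim and
dominated convergence.
\end{proof}

For $0\le\phi\le\pi$ and $\th>0$ put
\[
\Pi_\phi=\{re^{i\vt}:r\ge0,\ -\phi\le\vt\le\pi-\phi\},\qquad
I_\th=\{t\in(-\phi,\pi-\phi):|t|>\th\}.
\]
Let $A$ be a linear operator in a Hilbert space. For $0<|t|<\pi$ consider, on the
domain of $A$, the quadratic form
\[
A_t[u]=\re(Au,u)-\cot t\,\im(Au,u).
\]
Let $N(A_t+\tau)$ be the supremum of the dimensions of subspaces on which
$A_t[u]+\tau\|u\|^2$ is negative definite. Define
\[
S_0(t)=N(A_t),\qquad S_p(t)=p\int_0^\infty N(A_t+\tau)\,\tau^{p-1}d\tau\quad(p>0).
\]
If $A_t$ is a restriction of the form of a self-adjoint operator, the variational
principle bounds $S_p(t)$ by the $p$-th moment of its negative spectrum.
Finally, let
\begin{equation}\label{eF}
F_{p,\th}(z)=\int_{I_\th}(\re z-\cot t\,\im z)_-^p\,dt .
\end{equation}

\begin{lemma}\label{l2}
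Let $W(A)\subset\Pi_\phi$. Then, for all $p\ge0$ and $\th>0$,
\begin{equation}\label{e2}
\sum_\l F_{p,\th}(\l)\le\int_{I_\th}S_p(t)\,dt .
\end{equation}
Moreover, $S_p(t)$ is non-increasing in $|t|$ on $(-\phi,0)$ and on $(0,\pi-\phi)$.
\end{lemma}

\begin{proof}
Let $z=|z|e^{i\vt}\ne0$ with $-\phi\le\vt\le\pi-\phi$, and let
$t\in(-\phi,\pi-\phi)$, $t\ne0$. The number
\begin{equation}\label{e3}
\re z-\cot t\,\im z=-\frac{\im(e^{-it}z)}{\sin t}=|z|\,\frac{\sin(t-\vt)}{\sin t}
\end{equation}
is negative exactly when $t$ lies strictly between $0$ and $\vt$. Taking
$z=((A+\tau)u,u)$ with $\tau\ge0$, we get the monotonicity. We also see that
$F_{0,\th}(z)=(|\vt|-\th)_+$.

Take any finite family $\l_1,\dots,\l_n$ of non-zero eigenvalues with arguments
$\vt_j>\th$. There is an $n$-dimensional invariant subspace of $A$ on which its
restriction $A'$ has exactly these eigenvalues. Lemma \ref{l1} for $e^{i\phi}A'$,
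together with \eqref{e3}, gives
\[
\sum_{j=1}^n(\vt_j+\phi)=\int_{-\phi}^{\pi-\phi}n_+\big(\im(e^{-it}A')\big)dt
\le n(\th+\phi)+\int_\th^{\pi-\phi}N(A_t)\,dt .
\]
For a family with $\vt_j<-\th$ we use $n_++n_-=n$ for almost every $t$, and get
\[
\sum_{j=1}^n(\pi-\phi-\vt_j)=\int_{-\phi}^{\pi-\phi}n_-\big(\im(e^{-it}A')\big)dt
\le n(\pi-\phi+\th)+\int_{-\phi}^{-\th}N(A_t)\,dt .
\]
In each case $\sum(|\vt_j|-\th)$ is bounded by the integral on the right. This
proves \eqref{e2} for $p=0$.

Since $W(A+\tau)\subset\Pi_\phi$ for $\tau>0$, the same holds for $A+\tau$.
Integrating against $p\tau^{p-1}d\tau$ gives \eqref{e2} for $p>0$.
\end{proof}

\begin{lemma}\label{l3}
Let $W(A)\subset\Pi_\phi$, $p\ge0$ and $q\ge1$. Suppose that
$S_p(t)\le K|\sin t|^{-q}$ for $0<|t|\le\pi/2$. Then, for $0<\th\le\pi$,
\begin{equation}\label{e4}
\sum_{|\arg\l|\ge\th}|\l|^p\,|\arg\l|\le8\pi^qK\int_{\th/4}^\pi t^{-q}\,dt .
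\end{equation}
\end{lemma}

\begin{proof}
Let $\l$ have argument $\vt$ with $|\vt|\ge\th$. Every $t$ strictly between
$\vt/4$ and $\vt/2$ lies in $I_{\th/4}$ and satisfies
$\sin(\vt-t)/\sin t\ge1$. By \eqref{e3}, $F_{p,\th/4}(\l)\ge|\l|^p|\vt|/4$.
Next, $S_p(t)\le K\pi^q|t|^{-q}$ on $I_{\th/4}$; for $|t|>\pi/2$ this follows
from the monotonicity. Now apply \eqref{e2}.
\end{proof}

The first application is the critical bound with explicit constants.

\begin{theorem}\label{t3}
Let $J$ be a complex Jacobi matrix on $\bn$ or $\bz$ with $\im J\ge0$ and
$[J]_1<\infty$. For $0<\th\le\pi/2$,
\begin{align*}
\sum_\l\int_\th^\pi(\re\l-2+\cot t\,\im\l)_+^{1/2}dt
&\le\frac{\pi-\th}2\sum_k\big((\re b_k)_++2|\re a_k-1|\big)\\
&\quad+\frac12\log\frac1{\sin\th}\sum_k\big(\im b_k+2|\im a_k|\big).
\end{align*}
\end{theorem}

\begin{proof}
By \cite[Sections 2 and 3]{hs}, a Jacobi matrix with arbitrary real entries
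$a'_k$, $b'_k$ satisfies
\begin{equation}\label{ehs}
\sum_\l(\l-2)_+^{1/2}\le\frac12\sum_k\big((b'_k)_++2|a'_k-1|\big).
\end{equation}
Apply Lemma \ref{l2} to $A=2-J$, with $\phi=\pi$ and $p=1/2$. The form $A_{-t}$ is
that of $2-(\re J+\cot t\,\im J)$. For $0<t\le\pi/2$ estimate $S_{1/2}(-t)$ by
\eqref{ehs}. For $t>\pi/2$ use $S_{1/2}(-t)\le S_{1/2}(-\pi/2)$. It remains to
note that $\int_\th^{\pi/2}\cot t\,dt=-\log\sin\th$.
\end{proof}

For real $J$, Theorem \ref{t3} is exactly \eqref{ehs}. Other self-adjoint bounds
transfer in the same way. For instance, on $\bn$ the Bargmann-type bound
\cite[Appendix]{hs} and Lemma \ref{l3}, with $p=0$ and $q=1$, show that a
dissipative $J$ has at most $C_\th\sum k(|b_k|+|a_k-1|)$ eigenvalues with
$|\arg(2-\l)|\ge\th$.

\section{Angular bounds for multidimensional Jacobi matrices and Schr\"odinger
operators}\label{s2}

We use the classical inequality of Lieb--Thirring, Cwikel, Lieb, Rozenblum and
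Weidl; see \cite{flw}. For real $V$ and $p$ as in \eqref{range}, the negative
eigenvalues of $-\Delta+V$ satisfy
\begin{equation}\label{elt}
\sum_{\l<0}|\l|^p\le L_{p,\nu}\int_{\br^\nu}V_-^q\,dx .
\end{equation}
Here $L_{p,\nu}$ denotes the best constant.

\begin{proof}[Proof of Theorem \ref{t1}]
Let $A=2\nu-H$ or $A=-\Delta+V$. The set $W(A)$ is convex, its closure contains
positive numbers, and $0$ is not an interior point of it. Hence
$W(A)\subset\Pi_\phi$ for some $\phi$. After division by $\th$, \eqref{e4} gives
the theorem, once we check the hypothesis of Lemma \ref{l3} with $K=C[H]_q$ or
$K=C\int|V|^q$, respectively.

In case (b), $A_t$ is a restriction of the form of $-\Delta+V_t$, where
$V_t=\re V-\cot t\,\im V$. Since $|V_t|\le|V|/|\sin t|$, the hypothesis follows
from \eqref{elt}.

In case (a) put $d(n)=|b(n)|+\sum_{|m-n|=1}|a_{(nm)}-1|$. Then
$|((H-H_0)u,u)|\le\sum d(n)|u(n)|^2$, and so
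\[
A_t[u]\ge\sum_{(nm)}|u(n)-u(m)|^2-\frac1{|\sin t|}\sum_nd(n)|u(n)|^2 .
\]
(On $\bn$, extend $u$ by zero.) We pass to the continuum by interpolation, as in
\cite{rs}. Let $U$ be the extension of $u$ that is affine in each variable on
every cube $n+[0,1]^\nu$. By convexity,
\[
\int|\nabla U|^2dx\le\sum_{(nm)}|u(n)-u(m)|^2,\qquad\int|U|^2dx\le\|u\|^2 .
\]
By equivalence of norms in finite dimension,
$|u(n)|^2\le C_\nu\int_{n+[0,1]^\nu}|U|^2dx$. Let $\tilde d=d(n)$ on
$n+[0,1)^\nu$. It follows that, for $\tau\ge0$,
\[
N(A_t+\tau)\le N\big(-\Delta-C_\nu|\sin t|^{-1}\tilde d+\tau\big).
\]
Since $\sum d(n)^q\le C[H]_q$, the hypothesis again follows from \eqref{elt}.

Finally, multiplication by $(-1)^{n_1+\dots+n_\nu}$ transforms $-H$ into the
Jacobi matrix with entries $a$ and $-b$. This gives the statement at $-2\nu$.
\end{proof}

For blocks of a fixed size one replaces moduli by norms in $d(n)$ and treats the
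components of $u$ separately.

Nothing is lost in the constant if \eqref{elt} is written in phase space form.
Recall that
$L^{cl}_{p,\nu}=(4\pi)^{-\nu/2}\Gamma(p+1)/\Gamma(p+1+\nu/2)$.

\begin{theorem}\label{t4}
Let $p$ satisfy \eqref{range}, and let $V\in L^q(\br^\nu)$ take values in
$\Pi_\phi$. For every $\th>0$, the function \eqref{eF} satisfies
\[
\sum_\l F_{p,\th}(\l)\le\frac{L_{p,\nu}}{L^{cl}_{p,\nu}}
\iint F_{p,\th}\big(|\xi|^2+V(x)\big)\frac{dx\,d\xi}{(2\pi)^\nu}.
\]
In particular, for $\nu\ge3$ this holds with $F_{0,\th}(z)=(|\arg z|-\th)_+$.
\end{theorem}

\begin{proof}
We have $W(-\Delta+V)\subset\Pi_\phi$. By \eqref{elt},
\[
S_p(t)\le L_{p,\nu}\int(V_t)_-^q\,dx=\frac{L_{p,\nu}}{L^{cl}_{p,\nu}}
\iint\big(|\xi|^2+V_t(x)\big)_-^p\frac{dx\,d\xi}{(2\pi)^\nu}.
\]
Insert this in \eqref{e2} and change the order of integration.
\end{proof}

For real $V$, $\phi=0$ and $\th<\pi$ this is \eqref{elt}, so the constant is best
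possible.

We now include all discrete eigenvalues. Let $\sigma$ be the essential spectrum,
$[-2\nu,2\nu]$ or $[0,\infty)$, and let $\partial\sigma$ be $\{\pm2\nu\}$ or
$\{0\}$, respectively.

\begin{theorem}\label{t5}
Assume the hypotheses of Theorem \ref{t1}, at both edges in case {\rm(a)}. Let
$K=[H]_q$ or $K=\int|V|^q$, respectively. For every non-increasing
$f:[0,\infty)\to[0,\infty)$,
\[
\sum_{\l\notin\sigma}\frac{\dist(\l,\sigma)^q}{\dist(\l,\partial\sigma)^{\nu/2}}\,
f\Big(\log\frac{\dist(\l,\partial\sigma)}{\dist(\l,\sigma)}\Big)
\le C_{p,\nu}K\Big(f(0)+\int_0^\infty f(x)\,dx\Big).
\]
\end{theorem}

\begin{proof}
Consider case (b), and put $\delta(\l)=\dist(\l,\sigma)/|\l|\le|\arg\l|$. We
claim that
\[
P_n:=\sum_{\delta(\l)>e^{-n}}|\l|^p\delta(\l)^q\le CKn,\qquad n=0,1,\dots
\]
Indeed, $P_0=0$, and for $q=1$ the claim follows from \eqref{e4} with
$\th=e^{-n}$. For $q>1$, \eqref{e4} shows that each of the sets
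$e^{-m}\le|\arg\l|<e^{1-m}$, $-1\le m\le n$, contributes at most $CK$.

The sum in the theorem is at most $\sum_{n\ge0}f(n)(P_{n+1}-P_n)$. Summation by
parts bounds this by $CK\sum_{n\ge0}f(n)$, as required.

In case (a), apply the same argument to $2\nu-H$ for the eigenvalues with
$\re\l\ge0$, and to $2\nu+H$ for the others.
\end{proof}

For $p\ge1$ and arbitrary complex perturbations, bounds of this form are due to
B\"ogli \cite{b} (Schr\"odinger operators) and B\"ogli--Petpradittha \cite{bp1}
(Jacobi matrices on $\bz$). These papers also show, for every $p$ in
\eqref{range}, that the Schr\"odinger bound fails for each continuous positive
non-increasing $f$ with $\int f=\infty$. Their examples,
$V=ih\chi_{\{|x|<1\}}$ with $h>0$, are dissipative. So for dissipative potentials
and such weights, integrability of $f$ is necessary and sufficient in the whole
range \eqref{range}.

\section{Failure of the critical bound for block Jacobi matrices}\label{s3}

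For $\l\notin[-2,2]$ write
\[
\l=z+z^{-1},\quad|z|>1,\qquad s=z-z^{-1},\qquad r=|s|,
\]
so that $s^2=\l^2-4$. On $(-2,2)$ we take the boundary values from above. Let
\[
\cd=\{\l:\ \im\l\ge0,\ \re(\l^2-4)\le0,\ 0<r\le3\}.
\]
This set is symmetric in the imaginary axis, and $s$ maps its right half
bijectively onto the sector $0<r\le3$, $\pi/4\le\arg s\le\pi/2$. Its boundary
consists of $[-2,2]$ and a rectifiable arc $\Gamma$ in the upper half-plane. We
orient $\Gamma$ from $-2$ to $2$.

Put $\eta=5i/s$ and $\kappa=\re\eta$. In $\cd$ we have
$(1+|z|^{-2})\im z=\im s\ge r/\sqrt2$. Therefore
\begin{equation}\label{e5}
|z|\le4,\qquad\pm\im z^{\pm1}\ge\frac r{48},\qquad
1\le\frac3r\le\kappa\le|\eta|=\frac5r\qquad\text{in }\cd .
\end{equation}
Moreover, for $r\le3$,
\begin{equation}\label{e6}
\log|z|\ge r/4\qquad\text{if }\re s^2\ge0\text{ or }r=3 .
\end{equation}
This follows from $|\re s|\le2\sinh\log|z|$ in the first case, and from
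$r\le2\cosh\log|z|$ in the second. In particular, \eqref{e6} holds on $\Gamma$.

Below, $C$ denotes absolute constants. Since $r\le3$ in $\cd$, absolute constants
and fixed powers of $r$ can be absorbed in factors $e^{C/r}$.

Define polynomials $\vp_k(\l)$, of Pollaczek type, by $\vp_0=0$, $\vp_1=1$ and
\begin{equation}\label{e7}
\vp_{k+1}+\vp_{k-1}+\frac{5i}k\,\vp_k=\l\vp_k,\qquad k\ge1 .
\end{equation}

\begin{lemma}\label{l4}
In $\cd$ we have $|\vp_k|\le|z|^ke^{kr+C/r}$ for $k\ge1$. Moreover,
$\vp_k=z^kD_k^++z^{-k}D_k^-$, where the $D_k^\pm$ are analytic functions of $z$ in
the upper half-plane. If $\l\in\cd$ and $kr^2\ge100$, then
\begin{equation}\label{e8}
|D_k^\pm|+k\,|D_{k+1}^\pm-D_k^\pm|\le e^{C/r}(kr^2)^{\mp\kappa}.
\end{equation}
\end{lemma}

\begin{proof}
Let $f(t)=\sum_{k\ge1}\vp_kt^{k-1}$ and $P(t)=1-5i\sum_{k\ge1}\vp_kt^k/k$. Then
$P'=-5if$, and \eqref{e7} says that $(1-zt)(1-t/z)f=P$. Hence
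$P=\big((1-zt)/(1-t/z)\big)^\eta$. With $y=1/t$ we obtain
\begin{equation}\label{e9}
\vp_k=\frac1{2\pi i}\oint\frac{y^kE(y)\,dy}{(y-z)(y-z^{-1})},\qquad
E(y)=\Big(1-\frac zy\Big)^\eta\Big(1-\frac1{zy}\Big)^{-\eta}.
\end{equation}
The powers are principal, and the integral is over a large circle.

Take the circle $|y|=|z|e^r$. Its distance from the segment $[z^{-1},z]$, which
has length $r$, is at least $r$. Thus
$|\log E(y)|=|\eta\int_{1/z}^z(\omega-y)^{-1}d\omega|\le5/r$ on it, and the first
bound follows.

The function $E$ is analytic off $[0,z]\cup[0,z^{-1}]$, and
\begin{equation}\label{e10}
|E(y)|\le e^{2\pi|\eta|}\,\big|(y-z)/(y-z^{-1})\big|^\kappa .
\end{equation}
For $\im z>0$, shrink the contour in \eqref{e9} to two loops based at $0$, one
around each segment. Define $z^{\pm k}D_k^\pm$ as the contribution of the loop
around $[0,\omega]$, where $\omega=z^{\pm1}$. The substitution $y=\omega y'$ shows
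that it is analytic in $z$.

Now let $\l\in\cd$ and $kr^2\ge100$, and put $\rho=1/(kr)\le r/100$. Let the loop
consist of the circle $|y-\omega|=\rho$ and the two sides of the part of
$[0,\omega]$ outside it. By \eqref{e5}, the loop stays in the closed upper or
lower half-plane that contains $\omega$. Write $|y-\omega|=\rho v$, where $v\ge1$.
On the loop,
\[
\frac r{48}\le|y-\omega^{-1}|\le2rv,\qquad
\Big|\frac y\omega\Big|^k\le e^{5/r-v/(4r)},\qquad
\Big|\frac y\omega-1\Big|\le\frac{4v}{kr}.
\]
Since $\rho/r=1/(kr^2)$, \eqref{e10} gives
$|E|\le e^{C/r}v^{5/r}(kr^2)^{\mp\kappa}$. Taking the difference in $k$ inserts
the factor $y/\omega-1$ in the integral. So the left side of \eqref{e8} is at most
\[
e^{C/r}(kr^2)^{\mp\kappa}\Big(1+\int_1^\infty v^{5/r}e^{-v/(4r)}\,dv\Big).
\]
As $v^5e^{-v/8}$ is bounded, the last integral is at most $e^{C/r}$.
\end{proof}

For $R>g>0$, the characteristic function that we prescribe is
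\[
T(\l)=\l\,e^{R(1-\l/s)}\cos(g/s).
\]
It is analytic off $[-2,2]$, it satisfies $T(\bar\l)=\overline{T(\l)}$, and
$T(\l)=\l+O(1/\l)$ at infinity. Since
$\re(\l/s)=(|z|^2-|z|^{-2})/r^2\ge4r^{-2}\log|z|$, we have
\begin{equation}\label{e11}
|T(\l)|\le|\l|\,e^R\,|z|^{-4R/r^2}e^{g/r}.
\end{equation}
By \eqref{e6}, $T\to0$ as $\l\to\pm2$ on or outside the closed curve formed by
$\Gamma$ and its complex conjugate. Define
\[
\Lambda(h)=\frac1{2\pi i}\int_\Gamma T(\zeta)h(\zeta)\,d\zeta,\qquad
h_\l(\zeta)=\frac1{\l-\zeta}.
\]
Cauchy's formula for the exterior of that curve gives
\begin{equation}\label{e12}
T(\l)=\l-2\re\Lambda(h_\l),\qquad\l>2 .
\end{equation}

The next lemma is the main step. However large $g$ is, the fixed Coulomb term in
\eqref{e7} compensates the growth $e^{g/r}$ of $T$ on $(-2,2)$, provided $R$ is
large enough.

\begin{lemma}\label{l5}
For every $g>0$ there are $R>g$ and $K<\infty$ with the following property. For
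$k\ge1$, $j\in\{0,1\}$ and $h$ analytic near the closure of $\cd$,
\[
|\Lambda(h\vp_k\vp_{k+j})|\le K\sup_\cd|h|,\qquad
|\Lambda(\vp_{k+1}\vp_{k+1+j}-\vp_k\vp_{k+j})|\le K/k .
\]
\end{lemma}

\begin{proof}
Write $\Phi_k:=\vp_k\vp_{k+j}=\Phi_k^++\Phi_k^0+\Phi_k^-$, where
\[
\Phi_k^\pm=z^{\pm(2k+j)}D_k^\pm D_{k+j}^\pm,\qquad
\Phi_k^0=z^{-j}D_k^+D_{k+j}^-+z^jD_k^-D_{k+j}^+ .
\]
By Lemma \ref{l4} and \eqref{e5}, there is an absolute constant $C_1$ such that,
in $\cd$,
\begin{align}
|\Phi_k|+|\Phi_{k+1}|&\le|z|^{2k}e^{2kr+C_1/r},\label{e13}\\
|\Phi_k^\pm|+|\Phi_{k+1}^\pm|&\le e^{C_1/r}|z|^{\pm2k}(kr^2)^{\mp2\kappa}
&&(kr^2\ge100),\label{e14}\\
|\Phi_k^0|+k\,|\Phi_{k+1}^0-\Phi_k^0|&\le e^{C_1/r}&&(kr^2\ge100).\label{e15}
\end{align}
Choose $L\ge300$ with $3\log L\ge g+C_1+1$, and put $R=3L+g+C_1+1$. From now on,
the constants implied by $\lesssim$ and $O(\cdot)$ depend on $g$ only.

Assume that $|h|\le1$ in $\cd$. Since $T$ is bounded on $\Gamma$, we may also
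assume that $k\ge L$. Split $\Gamma$ into the part $\Gamma'$ where $kr^2\le L$
and the remaining arc $\Gamma''$. We show that every contribution, except that of
$\Phi^0$ on $\Gamma''$, is $O(1/k)$, for both indices $k$ and $k+1$.

\emph{The part $\Gamma'$.} By \eqref{e11}, \eqref{e13} and \eqref{e6},
\[
|T\Phi|\lesssim|z|^{(2L-4R)/r^2}e^{(2L+g+C_1)/r}\le e^{-1/r}\lesssim r^2\le L/k .
\]

\emph{The term $\Phi^0$ on $\Gamma''$.} By \eqref{e11} and \eqref{e6},
$|T|e^{C_1/r}\lesssim e^{-1/r}$ on $\Gamma$. By \eqref{e15}, $\Phi^0_k$
contributes $O(1)$, and $\Phi_{k+1}^0-\Phi_k^0$ contributes $O(1/k)$.

\emph{The term $\Phi^-$ on $\Gamma''$.} Here $x=kr^2\ge300$, so $10\log x\le x/4$.
By \eqref{e5} and \eqref{e6},
\[
|z|^{-2k}x^{2\kappa}\le e^{(10\log x-x/2)/r}\le e^{-kr/4}\le4/(kr).
\]
Hence $|T\Phi^-|\lesssim e^{-1/r}/(kr)\lesssim1/k$.

\emph{The term $\Phi^+$ on $\Gamma''$.} By Cauchy's theorem, we may replace
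$\Gamma''$ by the two arcs $\cd\cap\{kr^2=L\}$ together with the real segment
that joins them. On this path $|z|^{2k-4R/r^2}\le1$, because $2k=2L/r^2$ on the
arcs and $|z|=1$ on the segment. Also $kr^2\ge L$ there, so \eqref{e5} gives
$(kr^2)^{-2\kappa}\le L^{-3/r}(kr^2)^{-1}$. By \eqref{e11} and \eqref{e14},
\[
|T\Phi^+|\lesssim\frac{e^{(g+C_1-3\log L)/r}}{kr^2}
\le\frac{e^{-1/r}}{kr^2}\lesssim\frac1k .
\]
The lengths of all these paths are bounded uniformly in $k$, and both estimates
follow.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t2}]
Fix $g>108\pi M$, and take $R$ from Lemma \ref{l5}. Put
\[
\alpha_k=\tfrac12\Lambda(\vp_{k+1}^2-\vp_k^2),\qquad
\beta_k=\Lambda(\vp_k\vp_{k+1}-\vp_{k-1}\vp_k),\qquad k\ge1 .
\]
These are the usual first-order formulas for the change of a Jacobi matrix under
a change of its spectral functional. We make them exact by means of a nilpotent
block.

By Lemma \ref{l5}, there is $\ve>0$ such that
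$2\ve(|\alpha_k|+|\beta_k|)\le1/k$ for all $k$. Let $\mathbf n=(1,i)^T$ and
$\mathbf e=(1,0)^T$. Then $\mathbf n^T\mathbf n=0$ and
$\|\mathbf n\mathbf n^T\|=2$. Since $w^Tw=(w_1+iw_2)(w_1-iw_2)$, there is
$w\in\bc^2$ with
\[
\mathbf n^Tw=\ve^{-1/2},\qquad w^Tw=\Lambda(1).
\]

\emph{The matrix.} Let $N$ be large. Let $J_N$ be the scalar Jacobi matrix on
$\bn$ with off-diagonal entries $1$, and with diagonal entries $5i/k$ for $k\le N$
and $0$ for $k>N$. Let $Q_N$ be the symmetric tridiagonal matrix with diagonal
$\beta_1,\dots,\beta_N,0,\dots$ and off-diagonal
$\alpha_1,\dots,\alpha_{N-1},0,\dots$. Put
\[
\cl=J_N\otimes I+\ve\,Q_N\otimes\mathbf n\mathbf n^T .
\]
Define the symmetric block tridiagonal matrix $\cj$ by
\begin{gather*}
\cj_{k,l}=\cl_{k,l},\qquad\cj_{-k,-l}=\overline{\cl_{k,l}}\qquad(k,l\ge1),\\
\cj_{0,0}=0,\qquad\cj_{0,1}=\cj_{1,0}^T=\mathbf e\,w^T,\qquad
\cj_{0,-1}=\cj_{-1,0}^T=\mathbf e\,\bar w^T .
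\end{gather*}
Bars denote entrywise conjugation. The matrix $\cj$ has the form \eqref{block}
and is free outside a finite set. Since $w$ does not depend on $N$,
\begin{equation}\label{e16}
\sum_k\big(\|b_k\|+\|a_k-I\|\big)\le12\log N+O(1).
\end{equation}

\emph{The eigenvalue equation.} Let $\l>2$ be real. Since
$\re(\l-J_N)\ge\l-2$, the inverse $G=(\l-J_N)^{-1}$ exists. As
$(\mathbf n\mathbf n^T)^2=0$,
\[
(\l-\cl)^{-1}=G\otimes I+\ve\,GQ_NG\otimes\mathbf n\mathbf n^T .
\]
Let $\psi=G\delta_1$ and $(u_k)_{k\ge1}=(\l-\cl)^{-1}(\delta_1\otimes w)$, where
$\delta_1$ is the first basis vector. Since $G^T=G$,
\[
m(\l):=w^Tu_1=\Lambda(1)\psi_1+\psi^TQ_N\psi .
\]
Extend $u$ by $u_0=\mathbf e$ and $u_{-k}=\bar u_k$. Then $(\l-\cj)u$ vanishes at
every $k\ne0$, and equals $(\l-2\re m(\l))\mathbf e$ at $k=0$. So every zero of
the real continuous function $\l-2\re m(\l)$ on $(2,\infty)$ is an eigenvalue of
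$\cj$.

\emph{Comparison with $T$.} Put $\psi_0=1$. Then $\psi$ satisfies \eqref{e7} for
$1\le k\le N$. Write $\vp_k=\vp_k(\zeta)$, and let
$W_k=\vp_{k+1}\psi_k-\vp_k\psi_{k+1}$. We have $W_0=1$ and, for $1\le k\le N$,
\begin{align*}
W_k-W_{k-1}&=(\zeta-\l)\vp_k\psi_k,\\
W_k+W_{k-1}&=(\vp_{k+1}-\vp_{k-1})\psi_k-\vp_k(\psi_{k+1}-\psi_{k-1}).
\end{align*}
Multiplying these two identities and summing over $k$, we get
\begin{align*}
\frac{1-W_N^2}{\l-\zeta}&=\psi_1+\sum_{k=1}^N(\vp_k\vp_{k+1}-\vp_{k-1}\vp_k)\psi_k^2\\
&\quad+\sum_{k=1}^{N-1}(\vp_{k+1}^2-\vp_k^2)\psi_k\psi_{k+1}-\vp_N^2\psi_N\psi_{N+1}.
\end{align*}
Applying $\Lambda$ in the variable $\zeta$ gives
\begin{equation}\label{e17}
\Lambda(h_\l)-m(\l)=\Lambda(h_\l W_N^2)-\Lambda(\vp_N^2)\psi_N\psi_{N+1}.
\end{equation}

We estimate the right side. The diagonal of $J_N$ is imaginary, so
$\l|\psi_k|\le|\psi_{k-1}|+|\psi_{k+1}|$ for all $k\ge1$. Hence
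$y_k=|\psi_k|-z^{-k}$ satisfies $\l y_k\le y_{k-1}+y_{k+1}$, with $y_0=0$ and
$y_k\to0$. As $\l>2$, this sequence has no positive maximum. Therefore
$|\psi_k|\le z^{-k}$.

Let $0<s=\sqrt{\l^2-4}\le1$. For $\zeta\in\cd$ we have $|\l^2-\zeta^2|\ge s^2$, so
$\sup_\cd|h_\l|\le Cs^{-2}$. Expand $W_N^2$ in \eqref{e17} and apply the first
estimate of Lemma \ref{l5}. With \eqref{e12} and \eqref{e6}, this yields
\begin{equation}\label{e18}
|\l-2\re m(\l)-T(\l)|\lesssim s^{-2}z^{-2N}\le s^{-2}e^{-Ns/2}.
\end{equation}

\emph{Counting.} Let $s_j=g/(\pi j)$ and $\l_j=(4+s_j^2)^{1/2}$. Consider the
integers $j$ with $N^{-1/3}\le s_j\le1$. For them,
\[
(-1)^jT(\l_j)\ge e^{-3RN^{1/3}},
\]
while the error in \eqref{e18} is $O(N^{2/3}e^{-N^{2/3}/2})$. So, for large $N$,
the function $\l-2\re m(\l)$ has the sign $(-1)^j$ at each of these points
$\l_j$. Thus $\cj$ has an eigenvalue between any two consecutive ones. An
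eigenvalue in $(\l_{j+1},\l_j)$ satisfies $(\l-2)^{1/2}\ge s_{j+1}/3$. Summing
over $j$, we obtain
\[
\sum_{\l\in(2,\infty)}(\l-2)^{1/2}\ge\frac g{9\pi}\log N-O(1).
\]
Since $g/(9\pi)>12M$, comparison with \eqref{e16} proves the theorem for large $N$.
\end{proof}

\end{document}
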